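\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\Poi}{Poi}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Herm}{\mathbb{H}_d}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Optimal Tail Bounds for Scalar and Matrix Expander Samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How likely is a random walk on an expander to see at least $k$ marked vertices in $n$ steps?
Bounds on the moment generating function, such as that of Rao and Regev, give the right exponent but lose an unbounded factor.
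We determine the worst-case probability to within a factor of $5$, for every length, density, spectral gap and threshold.
The main step is to show that a two-state chain maximizes the expectation of every convex function of the count.
We also prove the Rao--Regev bound for matrix-valued functions, with no loss in the constant and in a form that is sharp at every density.
\end{abstract}

\section{Introduction}

Let $(Y_1,\ldots,Y_n)$ be a stationary Markov chain on a finite set $V$ with transition matrix $A$, and let $J$ be the operator that replaces a function by its stationary mean.
For $0\le\lambda<1$, we call the chain a \emph{$\lambda$-walk} if
\[
\|A-J\|\le\lambda ,
\]
where the norm is the operator norm on $L^2$ of the stationary distribution.
The main example is the \emph{expander sampler}, the random walk on a regular graph whose nontrivial normalized eigenvalues lie in $[-\lambda,\lambda]$.
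We will not need reversibility.

Given $f_1,\ldots,f_n:V\to[0,1]$, write
\[
S_n=f_1(Y_1)+\cdots+f_n(Y_n),\qquad \mu_i=\E[f_i(Y_i)],\qquad \Phi=\mu_1+\cdots+\mu_n .
\]
Rao and Regev~\cite{RR17} proved that for an expander sampler and $1<\alpha<1/\lambda$,
\begin{equation}\label{eq:rr}
\E[\alpha^{S_n}]\le \exp(c(\alpha)\Phi),\qquad\text{where}\quad c(\alpha)=\frac{(1-\lambda)(\alpha-1)}{1-\lambda\alpha}.
\end{equation}
The constant $c(\alpha)$ is optimal, but the tail bounds that follow from Markov's inequality are not.
Even for independent samples, exponential moments lose a factor of order $\sqrt n$ in the large deviation range.

We remove this loss by comparing $S_n$ directly with two explicit random variables.
The \emph{two-state chain} on $\{0,1\}$ starts with a Bernoulli($\mu$) sample.
At each step it keeps its state with probability $\lambda$, and otherwise draws a new sample.
Let $T_{n,\mu,\lambda}$ be the sum of its first $n$ states.
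Next, let $\Gamma$ be geometric, with $\Pr[\Gamma=j]=(1-\lambda)\lambda^{j-1}$ for $j\ge1$.
Let $Z_{\Phi,\lambda}$ be the sum of a Poisson number, with mean $(1-\lambda)\Phi$, of independent copies of $\Gamma$.
The right-hand side of Eq.~\eqref{eq:rr} is exactly $\E[\alpha^{Z_{\Phi,\lambda}}]$.

\begin{theorem}\label{thm:main}
Let $(Y_1,\ldots,Y_n)$ be a $\lambda$-walk, let $f_1,\ldots,f_n:V\to[0,1]$, and let $\phi:[0,\infty)\to\mathbb{R}$ be convex.
\begin{enumerate}
\item[(a)] If $\mu_1=\cdots=\mu_n=\mu$, then $\E[\phi(S_n)]\le\E[\phi(T_{n,\mu,\lambda})]$.
\item[(b)] If $\phi$ has a convex derivative, then $\E[\phi(S_n)]\le\E[\phi(Z_{\Phi,\lambda})]$ for arbitrary $\mu_1,\ldots,\mu_n$.
\end{enumerate}
\end{theorem}

Eq.~\eqref{eq:rr} is the case $\phi(x)=\alpha^x$ of part (b).
Using $(x-h)_+$ and $(x-h)_+^2$ instead gives tail bounds that are optimal up to the displayed constants.

\begin{corollary}\label{cor:tail}
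In the setting of Theorem~\ref{thm:main}, let $k\ge1$ be an integer and let $\lambda_k=\min\{\lambda,1-1/k\}$. Then
\[
\Pr[S_n\ge k]\le 12\,\Pr[Z_{\Phi,\lambda_k}\ge k].
\]
If $\mu_1=\cdots=\mu_n=\mu$, then also
\[
\Pr[S_n\ge k]\le 5\,\Pr[T_{n,\mu,\lambda_k}\ge k].
\]
\end{corollary}

Applying the second bound to $1-f_i$ controls the lower tail as well.
The right-hand sides are easy to evaluate.
As we check in Section~\ref{sec:tail}, with independent binomial and Poisson summands,
\begin{align}
\Pr[T_{n,\mu,\lambda}\ge k]&=\Pr[\Bin(1,\mu)+\Bin(k-1,p_1)+\Bin(n-k,p_0)\ge k]\qquad(1\le k\le n),\label{eq:Ttail}\\
\Pr[Z_{\Phi,\lambda}\ge k]&=\Pr[\Bin(k-1,\lambda)+\Poi((1-\lambda)\Phi)\ge k]\qquad(k\ge1),\label{eq:Ztail}
\end{align}
where $p_0=(1-\lambda)\mu$ and $p_1=\lambda+p_0$.

Our second result extends Eq.~\eqref{eq:rr} to matrices and to all $\alpha>0$.
Let $\Herm$ be the set of $d\times d$ Hermitian matrices, with the semidefinite order $\preceq$.
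For $\mu\in[0,1]$, let $r(\mu)$ be the larger root of
\begin{equation}\label{eq:r}
(r-1)(r-\lambda\alpha)=(1-\lambda)(\alpha-1)\mu r .
\end{equation}
As usual, a function is applied to a Hermitian matrix through its eigenvalues.

\begin{theorem}\label{thm:matrix}
Let $(Y_1,\ldots,Y_n)$ be a $\lambda$-walk, and let $f_1,\ldots,f_n:V\to\Herm$ satisfy $0\preceq f_i\preceq I$.
Let $S_n=\sum_i f_i(Y_i)$, $M_i=\E[f_i(Y_i)]$ and $\Phi=\sum_iM_i$.
Then for every $\alpha>0$,
\begin{equation}\label{eq:matrix}
\E[\tr\alpha^{S_n}]\le\tr\exp\Big(\sum_{i=1}^n\log r(M_i)\Big)\le\tr\big(r(\Phi/n)^n\big).
\end{equation}
If $\lambda\alpha<1$, the right-hand side is at most $\tr\exp(c(\alpha)\Phi)$.
\end{theorem}

The function $r$ is increasing for $\alpha>1$ and decreasing for $\alpha<1$. Hence, for $\mu\in[0,1]$,
\begin{align*}
\Pr[\lambda_{\max}(S_n)\ge t]&\le d\inf_{\alpha\ge1}\alpha^{-t}r(\mu)^n &&\text{if }\Phi\preceq\mu nI,\\
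\Pr[\lambda_{\min}(S_n)\le t]&\le d\inf_{0<\alpha\le1}\alpha^{-t}r(\mu)^n &&\text{if }\Phi\succeq\mu nI.
\end{align*}
For $\lambda=0$ these are Tropp's matrix Chernoff bounds~\cite{T12a}.

\paragraph{Related Work.}
Tail bounds for expander walks begin with Gillman~\cite{G98}.
Le\'on and Perron~\cite{LP04} found the optimal exponent when $f_1=\cdots=f_n$.
Fan, Jiang and Sun~\cite{FJS21} treated different functions and general chains, and Kachaiev~\cite{K26} recently shortened their proof.
These arguments give $\E[\alpha^{S_n}]\le\prod_ir(\mu_i)$, so the case $d=1$ of Theorem~\ref{thm:matrix} is known.

Some cases of Theorem~\ref{thm:main} are also known.
For $\lambda=0$ it goes back to Hoeffding~\cite{H56}.
A convex comparison with the two-state chain appears in~\cite{LP04,FJS21} for a single function and the particular transition matrix $\lambda I+(1-\lambda)J$.
Their passage from a general $A$ to that matrix is made for exponential moments only.
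The monomial bound of~\cite{RR17} gives part (a) when $\phi$ has non-negative Taylor coefficients, and $Z_{\Phi,\lambda}$ appears there as the limiting example.
For independent variables and martingales, tail bounds that are optimal up to a constant factor are due to Bentkus~\cite{B04}.
We derive Corollary~\ref{cor:tail} by the method of Pinelis~\cite{P98} and Bentkus.

The first matrix expander Chernoff bound is due to Garg, Lee, Song and Srivastava~\cite{GLSS18}, who built on the trace inequalities of Sutter, Berta and Tomamichel~\cite{SBT17}.
Neeman, Shi and Ward~\cite{NSW24} proved Hoeffding and Bernstein inequalities, with prefactor $d^{2-\pi/4}$ and a constant loss in the exponent.
As reported in~\cite{K26}, Song~\cite{S26} removed both losses from the Hoeffding inequality, and we make no claim to that result.
Hoeffding's bound depends only on the ranges of the $f_i$.
In particular, it gives no decay in the regime where Eq.~\eqref{eq:rr} is sharp, in which $\Phi$ and the threshold are fixed and $n\to\infty$.
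Theorem~\ref{thm:matrix} has the optimal exponent at every density, and it depends on the possibly noncommuting means only through their sum.

\subsection{Application to the matrix Bernstein inequality}

The Bernstein inequality of~\cite{NSW24} has variance parameter $\sum_i\|\E[X_i^2]\|$.
For independent matrices one can use $\|\sum_i\E[X_i^2]\|$, which may be $d$ times smaller~\cite{T12a}, and improving the variance parameter for Markov chains is posed as an open problem in~\cite{NSW24}.
Rao~\cite{R25} obtained the smaller parameter in a bound on the expected norm, at the cost of an additive term linear in $d$.
The lemma behind Theorem~\ref{thm:matrix} gives it with no such cost.

\begin{theorem}\label{thm:bernstein}
Let $(Y_1,\ldots,Y_n)$ be a $\lambda$-walk, and let $X_1,\ldots,X_n:V\to\Herm$ satisfy $\E[X_i(Y_i)]=0$ and $X_i\preceq I$.
Let $v=\|\sum_i\E[X_i(Y_i)^2]\|$. Then for all $t>0$,
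\[
\Pr\Big[\lambda_{\max}\Big(\sum_{i=1}^nX_i(Y_i)\Big)\ge t\Big]\le d\exp\Big(-\frac{1-\lambda}{1+\lambda}\cdot\frac{t^2}{2v+t}\Big).
\]
\end{theorem}

\subsection{Sharpness}

A two-state chain with parameter at most $\lambda$ is a $\lambda$-walk.
For rational parameters it is obtained by marking a $\mu$ fraction of the vertices of a regular multigraph with loops.
Thus Theorem~\ref{thm:main}(a) is attained for every $n$, $\mu$, $\lambda$ and $\phi$, and the second bound of Corollary~\ref{cor:tail} is attained up to the factor $5$.

As observed in~\cite{RR17}, $T_{n,\Phi/n,\lambda}$ converges in distribution to $Z_{\Phi,\lambda}$.
This also follows from Eqs.~\eqref{eq:Ttail} and~\eqref{eq:Ztail}.
So among bounds that depend only on $\Phi$, $\lambda$ and $k$, the first bound of the corollary is optimal up to the factor $12$.
Fatou's lemma, applied to $\phi$ minus a supporting line, shows that Theorem~\ref{thm:main}(b) is attained in the limit.

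The number $r(\mu)$ is the largest eigenvalue of the two-state transition matrix multiplied by $\diag(1,\alpha)$.
Therefore $\E[\alpha^{T_{n,\mu,\lambda}}]^{1/n}\to r(\mu)$ for $0<\mu<1$, and no smaller function can replace $r$ in Theorem~\ref{thm:matrix}.
The bound $\tr\exp(c(\alpha)\Phi)$ is attained in the limit for every $\Phi\succeq0$.
For this, take $A=\lambda I+(1-\lambda)J$, and let $f_1=\cdots=f_n$ be diagonal in an eigenbasis of $\Phi$, with indicator functions as entries.

Theorem~\ref{thm:main}(a) does not extend to matrices, even for $\lambda=0$.
Let $n=d=2$, let the first summand project onto a random one of $e_1,e_2$, and let the second project onto a random one of $e_1\pm e_2$.
Both have mean $I/2$, but $\frac12\tr|S_2-I|=1/\sqrt2$, while $\E|T_{2,1/2,0}-1|=1/2$.
We do not know whether Theorem~\ref{thm:main}(b) holds for all convex $\phi$.

\section{Preliminaries}

We discard states of stationary probability zero.
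For functions on $V$ we write $\E[u]=\E[u(Y_1)]$ and $\langle u,w\rangle=\E[uw]$, and $\one$ denotes the constant function $1$.
Let $C=J+(A-J)/\lambda$, with $C=J$ if $\lambda=0$, and let $\hat A=\lambda I+(1-\lambda)J$.
Since $AJ=JA=J$, we have $\|C\|\le1$, $C\one=C^*\one=\one$, and
\begin{equation}\label{eq:decomp}
A=(1-\lambda)J+\lambda C=\hat A^{1/2}C\hat A^{1/2}.
\end{equation}
Both decompositions are standard; see~\cite{RV05} and~\cite{K26}.

\begin{claim}\label{clm:round}
It suffices to prove Theorem~\ref{thm:main} for $\{0,1\}$-valued $f_i$, and the first inequality of Eq.~\eqref{eq:matrix} for projection-valued $f_i$.
\end{claim}
\begin{proof}
For $s\in[0,1]$, let $f_i'(y,s)$ be the spectral projection of $f_i(y)$ onto the eigenvalues larger than $s$.
Then $f_i(y)=\int_0^1f'_i(y,s)\,ds$.
Let $s_1,\ldots,s_n$ be uniform in $[0,1]$, independent of each other and of the walk.
Only the cell of $s_i$ in a fixed finite partition matters, so $(Y_i,s_i)$ can be viewed as a finite chain.
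Its transition matrix is the tensor product of $A$ with an averaging operator, so it is a $\lambda$-walk.
The means are unchanged, and $S_n$ is the conditional expectation of $\sum_if'_i(Y_i,s_i)$ given the original walk.
Now apply Jensen's inequality to $\phi$, or to the convex function $X\mapsto\tr\alpha^X$.
\end{proof}

We represent distributions by generating functions, in the Banach algebra of real power series $P=\sum_{j\ge0}a_jz^j$ with $\sum_j(1+j)^2|a_j|<\infty$.
Let $\cP$ be the set of such series with non-negative coefficients.
For a sequence $\phi$, let $P[\phi]=\sum_ja_j\phi(j)$ and $\Delta\phi(j)=\phi(j+1)-\phi(j)$.
We write $P\le_2Q$ if $P[\phi]\le Q[\phi]$ whenever $\Delta^2\phi$ is non-negative and bounded.
We write $P\le_3Q$ if this holds for those $\phi$ that also satisfy $\Delta^3\phi\ge0$.
Thus $P\le_2Q$ implies $P\le_3Q$.

Both relations are preserved by sums and limits.
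They are also preserved by multiplication by an element of $\cP$, because the two classes of sequences are closed under shifts.
Since $((z-1)P)[\phi]=P[\Delta\phi]$,
\begin{equation}\label{eq:cones}
0\le_2(z-1)^2P\quad\text{and}\quad 0\le_3(z-1)^3P\qquad\text{for all }P\in\cP .
\end{equation}

For matrices we use that $\log$ is operator concave and that $\tr\exp$ is monotone, together with the following three facts.
\begin{enumerate}
\item[(F1)] The relative entropy $D(\sigma\|\tau)=\tr\sigma(\log\sigma-\log\tau)$ is jointly convex on pairs of positive definite matrices~\cite{L74}.
\item[(F2)] (Gibbs variational principle.) If $\sigma\succ0$ and $L$ are random Hermitian matrices on a finite probability space and $\E[\tr\sigma]=1$, then $\E[\tr\sigma(L-\log\sigma)]\le\log\E[\tr e^L]$.
\item[(F3)] There is a probability measure $\omega$ on $\mathbb{R}$ such that for all $H_1,\ldots,H_m\in\Herm$,
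\[
\tr e^{H_1+\cdots+H_m}\le\int\big\|e^{(1+\ii t)H_1/2}\cdots e^{(1+\ii t)H_m/2}\big\|_F^2\,d\omega(t).
\]
This is the multivariate Golden--Thompson inequality of~\cite{SBT17} for the Frobenius norm, followed by Jensen's inequality.
\end{enumerate}

\section{Bounding blocks}\label{sec:blocks}

In this section and the next, the $f_i$ are $\{0,1\}$-valued, and we set $f_i=0$ and $\mu_i=0$ for integers $i\notin\{1,\ldots,n\}$.
Let $U_i$ be the orthogonal projection given by multiplication by $f_i$.
Let $\bar U_i=I-U_i$, and let
\[
D_i=I+(z-1)U_i=\bar U_i+zU_i .
\]
The first decomposition in Eq.~\eqref{eq:decomp} cuts the walk into blocks in which every step is taken by $C$.
The block from time $a$ to time $b\ge a$ contributes the polynomial
\[
B_{a,b}=\langle\one,D_aCD_{a+1}C\cdots CD_b\one\rangle .
\]
Since $C$ can have negative entries, $B_{a,b}$ can have negative coefficients.
We bound it using the operator that passes from one marked vertex to the next.

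\begin{claim}\label{clm:return}
Let $K$ be the operator on $\bigoplus_{i=a}^b\operatorname{range}(U_i)$ with blocks
\[
K_{ij}=U_iC\bar U_{i+1}C\cdots\bar U_{j-1}CU_j\quad\text{for }i<j,
\]
and $K_{ij}=0$ for $i\ge j$. Then $\|K\|\le1$.
\end{claim}
\begin{proof}
Given $x=(x_a,\ldots,x_b)$, define $w_b=0$ and $w_{i-1}=C(x_i+\bar U_iw_i)$ for $i=b,\ldots,a$.
Unrolling the recursion shows that $(Kx)_i=U_iw_i$.
The vectors $x_i$ and $\bar U_iw_i$ are orthogonal, so
\[
\|w_{i-1}\|^2\le\|x_i\|^2+\|\bar U_iw_i\|^2=\|x_i\|^2+\|w_i\|^2-\|(Kx)_i\|^2 .
\]
Summing over $i$ gives $\|Kx\|^2\le\|x\|^2-\|w_{a-1}\|^2$.
\end{proof}

\begin{lemma}\label{lem:block}
For all integers $a\le b$,
\[
B_{a,b}\le_2 1+\frac{z-1}{2}\sum_{i=a}^b\mu_i\big(z^{i-a}+z^{b-i}\big).
\]
\end{lemma}
\begin{proof}
Expand each $D_i$ as $I+(z-1)U_i$, and group the terms by the first and last positions at which $(z-1)U_i$ is chosen.
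Since $C\one=C^*\one=\one$,
\[
B_{a,b}=1+(z-1)\sum_{i=a}^b\mu_i+(z-1)^2\sum_{a\le i<j\le b}\langle f_i,CD_{i+1}C\cdots D_{j-1}Cf_j\rangle .
\]
Now expand each remaining $D_l$ as $\bar U_l+zU_l$.
The terms in which $zU_l$ is chosen exactly $k-1$ times add up to $z^{k-1}\langle f,K^kf\rangle$, where $f=(f_a,\ldots,f_b)$. Thus
\begin{equation}\label{eq:blockexp}
B_{a,b}=1+(z-1)\sum_{i=a}^b\mu_i+(z-1)^2\sum_{k=1}^{b-a}z^{k-1}\langle f,K^kf\rangle .
\end{equation}
The block $(K^k)_{ij}$ vanishes unless $j\ge i+k$, which forces $i\le b-k$ and $j\ge a+k$.
As $\|f_i\|^2=\mu_i$, Claim~\ref{clm:return} gives
\[
\langle f,K^kf\rangle\le\Big(\sum_{i=a}^{b-k}\mu_i\Big)^{1/2}\Big(\sum_{i=a+k}^{b}\mu_i\Big)^{1/2}\le\frac12\sum_{i=a}^{b-k}\mu_i+\frac12\sum_{i=a+k}^{b}\mu_i .
\]
By Eq.~\eqref{eq:cones}, substituting this into Eq.~\eqref{eq:blockexp} gives an upper bound in the order $\le_2$.
To finish, collect the terms containing $\mu_i$, and use $1+(z-1)\sum_{k=1}^mz^{k-1}=z^m$ with $m=b-i$ and $m=i-a$.
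\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

On the non-negative integers we have $\Delta^2\phi\ge0$, and in part (b) also $\Delta^3\phi\ge0$.
We may assume that $\Delta^2\phi$ is bounded.
Indeed, keep $\phi(0)$ and $\phi(1)$, and replace $\Delta^2\phi$ by its minimum with a large constant.
This preserves the sign conditions and the values on $\{0,\ldots,n\}$, and it does not increase $\phi$.

Let $\nu_b=\E[z^{S_b}]$, where $S_b=0$ for $b\le0$ and $S_b=S_n$ for $b\ge n$.
For $b\ge1$ we have $\nu_b=\langle\one,D_1AD_2\cdots AD_b\one\rangle$.
Write each $A$ as $(1-\lambda)J+\lambda C$, and group the terms by the last occurrence of $J$. This gives
\begin{equation}\label{eq:renewal}
\nu_b=\lambda^{b-1}B_{1,b}+\sum_{a=2}^b(1-\lambda)\lambda^{b-a}\nu_{a-1}B_{a,b}.
\end{equation}
Only the last block has been separated.
Its multiplier $\nu_{a-1}$ is the generating function of a random variable, so it lies in $\cP$ and we can apply Lemma~\ref{lem:block}.

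\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $1\le a\le b\le n$, Lemma~\ref{lem:block} says that
\[
B_{a,b}\le_2B^*_{a,b}:=1-\mu+\mu z^{b-a+1}\in\cP .
\]
The generating functions $\nu_b^*$ of $T_{b,\mu,\lambda}$ satisfy Eq.~\eqref{eq:renewal} with $B^*$ in place of $B$, as one sees by conditioning on the last time a sample was drawn.
If $\nu_{a-1}\le_2\nu^*_{a-1}$, then
\[
\nu_{a-1}B_{a,b}\le_2\nu_{a-1}B^*_{a,b}\le_2\nu^*_{a-1}B^*_{a,b}.
\]
By induction, $\nu_b\le_2\nu_b^*$ for all $1\le b\le n$.
\end{proof}

For unequal means, we move from the walk to the compound Poisson variable one step at a time.
Let $\gamma=(1-\lambda)/(1-\lambda z)$, so that $c=c(z)=(z-1)\gamma$.
Define the following elements of $\cP$, where $a$ ranges over all integers up to $i$:
\[
q_i=\exp\Big(c\sum_{j>i}\mu_j\Big),\qquad
x_i=\sum_{a\le i}(1-\lambda)\lambda^{i-a}\nu_{a-1},\qquad
\tilde x_i=\sum_{a\le i}(1-\lambda)(\lambda z)^{i-a}\nu_{a-1}.
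\]

\begin{claim}\label{clm:three}
For $1\le i\le b$,
\begin{enumerate}
\item[(i)] $q_i-q_b\in(z-1)\cP$;
\item[(ii)] $\gamma x_i-\tilde x_i\in(z-1)^2\cP$;
\item[(iii)] $q_{i-1}-q_i-\mu_icq_i\in(z-1)^2\cP$.
\end{enumerate}
\end{claim}
\begin{proof}
For $t\ge0$, the series $e^{tc}$ is the generating function of $Z_{t,\lambda}$, so it lies in $\cP$.
Parts (i) and (iii) then follow from
\[
e^{sc}-1=c\int_0^se^{tc}\,dt\qquad\text{and}\qquad e^{sc}-1-sc=c^2\int_0^s(s-t)e^{tc}\,dt .
\]
For (ii), let $\delta_j=\nu_j-\nu_{j-1}$.
It equals $(z-1)\E[f_j(Y_j)z^{S_{j-1}}]$ for $1\le j\le n$ and vanishes otherwise, so $\delta_j\in(z-1)\cP$.
Substituting $\nu_{a-1}=\nu_{i-1}-\sum_{j=a}^{i-1}\delta_j$ gives
\[
x_i=\nu_{i-1}-\sum_{j<i}\lambda^{i-j}\delta_j,\qquad
\tilde x_i=\gamma\nu_{i-1}-\gamma\sum_{j<i}(\lambda z)^{i-j}\delta_j .
\]
Hence $\gamma x_i-\tilde x_i=\gamma\sum_{j<i}\lambda^{i-j}(z^{i-j}-1)\delta_j$, and $z^{i-j}-1\in(z-1)\cP$.
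\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We must show that $\nu_n\le_3q_0$.
For $a\le1\le b$ we have $B_{a,b}=B_{1,b}$ and $\nu_{a-1}=1$.
So Eq.~\eqref{eq:renewal} can be written as $\nu_b=\sum_{a\le b}(1-\lambda)\lambda^{b-a}\nu_{a-1}B_{a,b}$, and Lemma~\ref{lem:block} yields
\[
\nu_b-x_b\le_2\frac{z-1}2\sum_{i=1}^b\mu_i\lambda^{b-i}\big(\tilde x_i+z^{b-i}x_i\big).
\]
Multiply by $(1-\lambda)q_b$, and note that $(1-\lambda)(\nu_b-x_b)=x_{b+1}-x_b$.
By Claim~\ref{clm:three}(i) and Eq.~\eqref{eq:cones}, we may then replace $q_b$ by $q_i$ in the $i$th term on the right.
Summing over all $b\ge1$ gives the first line of
\begin{align*}
\sum_{b\ge1}q_b(x_{b+1}-x_b)
&\le_2\frac{z-1}2\sum_{i=1}^n\mu_iq_i(\tilde x_i+\gamma x_i)\\
&\le_3\sum_{i=1}^n\mu_i\,c\,q_ix_i\\
&\le_2\sum_{i=1}^n(q_{i-1}-q_i)x_i .
\end{align*}
The second and third lines use parts (ii) and (iii) of the claim.
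Since $q_b=1$ for $b\ge n$, we conclude that
\[
\sum_{b\ge1}(q_bx_{b+1}-q_{b-1}x_b)\le_30 .
\]
As $x_1=1$ and $x_b\to\nu_n$, this sum telescopes to $\nu_n-q_0$.
\end{proof}

\section{Proof of Corollary~\ref{cor:tail}}\label{sec:tail}

We first verify Eq.~\eqref{eq:Ttail}, by an argument familiar from the comparison of serving rules in games~\cite{A77}.
Toss $n$ coins in advance: one of bias $\mu$ for the initial state, $k-1$ of bias $p_1$ for steps from state $1$, and $n-k$ of bias $p_0$ for steps from state $0$.
Use them to run the two-state chain until it has shown $k$ ones or $n-k+1$ zeros.
The coins do not run out before then.
Any $n$ bits contain either $k$ ones or $n-k+1$ zeros, but not both.
So $T_{n,\mu,\lambda}\ge k$ exactly when at least $k$ of the $n$ coins show $1$.

For Eq.~\eqref{eq:Ztail}, view $\Gamma$ as the waiting time for a success of probability $1-\lambda$.
A sum of $N$ copies of $\Gamma$ is at least $k$ exactly when the first $k-1$ trials contain fewer than $N$ successes, that is, at least $k-N$ failures.

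\begin{claim}\label{clm:logconcave}
Let $W$ be $T_{n,\mu,\lambda}$ or $Z_{\Phi,\lambda}$, and let $t_j=\Pr[W\ge j]$. Then $t_{j-1}t_{j+1}\le t_j^2$ for all $j\ge2$.
\end{claim}
\begin{proof}
It is enough to treat $T_{n,\mu,\lambda}$ with $j\le n-1$, since the other variable is a limit. Let
\[
s(m)=\Pr[\Bin(1,\mu)+\Bin(j-2,p_1)+\Bin(n-j-1,p_0)\ge j-1+m].
\]
This is the tail of a sum of independent Bernoulli variables, so it is log-concave on the integers.
Let $\xi,\xi'$ be copies of $-\Bin(1,p_0)$ and let $\eta,\eta'$ be copies of $1-\Bin(1,p_1)$, all independent.
By Eq.~\eqref{eq:Ttail},
\[
t_{j-1}=\E[s(\xi+\xi')],\qquad t_j=\E[s(\xi+\eta)],\qquad t_{j+1}=\E[s(\eta+\eta')].
\]
Since $\xi,\xi'\le0\le\eta,\eta'$, log-concavity gives $s(\xi+\xi')s(\eta+\eta')\le s(\xi+\eta)s(\xi'+\eta')$.
Now take expectations.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tail}]
For the first bound let $W=Z_{\Phi,\lambda_k}$ and $m=2$.
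For the second let $W=T_{n,\mu,\lambda_k}$ and $m=1$.
Put $t_j=\Pr[W\ge j]$.
We show that $\Pr[S_n\ge k]\le e^mt_k/(1-1/e)$, which implies both bounds.
We may assume that $k\le n$ and $\Phi>0$, and for the second bound that $\mu<1$.
By Markov's inequality,
\begin{equation}\label{eq:markov}
\Pr[S_n\ge k]\le\min\{1,\Phi/k\}\le\frac{1-e^{-\Phi/k}}{1-1/e}.
\end{equation}

Suppose first that $\lambda>1-1/k$, so that $\lambda_k=1-1/k$.
The two-state chain shows $k$ ones if it reaches state $1$ by time $n-k+1$ and then keeps its state for $k-1$ steps. So
\[
t_k\ge\big(1-(1-\mu)(1-\mu/k)^{n-k}\big)(1-1/k)^{k-1}\ge(1-e^{-\Phi/k})/e .
\]
The last bound also holds for $Z_{\Phi,\lambda_k}$ by passing to the limit, and Eq.~\eqref{eq:markov} settles this case.

Now suppose that $\lambda\le1-1/k$, so that $\lambda_k=\lambda$.
By Claim~\ref{clm:logconcave} and since $t_{k+1}<t_k$, there is a $\beta>0$ such that $t_j\le t_ke^{-\beta(j-k)}$ for all $j\ge1$.
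Rounding up, we get $\Pr[W\ge x]\le t_ke^{-\beta(x-k)}$ for all real $x>0$.
If $\beta k<m$, then
\[
1-e^{-\Phi/k}\le1-e^{-(1-\lambda)\Phi}\le t_1\le e^mt_k ,
\]
and Eq.~\eqref{eq:markov} again suffices.
Otherwise $h=k-m/\beta$ is non-negative, and Theorem~\ref{thm:main} with $\phi(x)=(x-h)_+^m$ gives
\[
\Pr[S_n\ge k]\le\frac{\E[(W-h)_+^m]}{(m/\beta)^m}
\le\Big(\frac\beta m\Big)^m\int_0^\infty mx^{m-1}\,t_ke^{m-\beta x}\,dx
=\frac{m!}{m^m}\,e^mt_k .\qedhere
\]
\end{proof}

\section{Bounding traces}\label{sec:traces}

In this section we prove Lemma~\ref{lem:trace}, which reduces a bound on the trace exponential to a separate condition on each summand.
Earlier proofs apply an inequality like (F3) to the whole walk.
We first use entropy to pass to pairs of consecutive steps, and apply (F3) only to each pair.
From now on we assume $\lambda>0$.
The case $\lambda=0$ of Theorems~\ref{thm:matrix} and~\ref{thm:bernstein} follows by continuity.

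Consider the real Hilbert space of functions $g:V\to\Herm$ with inner product $\langle g,g'\rangle=\E[\tr gg']$.
The operators $A$, $\hat A$ and $C$ act on it entrywise, with the same norms as before.
For $X:V\to\Herm$ and a fixed matrix $R\succ0$, define the positive definite operators
\[
(\cE g)(y)=e^{X(y)/2}g(y)e^{X(y)/2},\qquad(\cR g)(y)=R^{1/2}g(y)R^{1/2}.
\]
We say that \emph{$R$ dominates $X$} if
\begin{equation}\label{eq:dominate}
\langle g,\cE g\rangle\le\langle g,\hat A^{-1}\cR g\rangle\qquad\text{for all }g .
\end{equation}
Since $\cR$ commutes with $\hat A$, this is equivalent to $\|\hat A^{1/2}\cR^{-1/2}\cE^{1/2}\|\le1$.
It is also equivalent to $\cR^{-1}\hat A\cE$ having spectral radius at most $1$.

\begin{claim}\label{clm:pair}
Let $(Y,Y')$ be a $\lambda$-walk of length two, let $R$ dominate $X$, and let $R'$ dominate $X'$.
Let $\sigma,\sigma'$ be functions on $V$ with positive definite values and $\E[\tr\sigma]=\E[\tr\sigma']=1$.
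Then $\E[\tr e^L]\le1$, where
\[
L=\tfrac12\big(\log\sigma(Y)+X(Y)-\log R-\log R'+X'(Y')+\log\sigma'(Y')\big).
\]
\end{claim}
\begin{proof}
Apply (F3) to the six summands of $L$ in the order written.
With $w=(1+\ii t)/4$, the integrand is $\tr u(Y)u'(Y')$, where
\[
u=R^{-\bar w}e^{\bar wX}\sigma^{1/2}e^{wX}R^{-w},\qquad
u'=(R')^{-w}e^{wX'}(\sigma')^{1/2}e^{\bar wX'}(R')^{-\bar w}.
\]
By Eq.~\eqref{eq:decomp}, its expectation is $\langle u,Au'\rangle\le\|\hat A^{1/2}u\|\,\|\hat A^{1/2}u'\|$.
Let $g=e^{-\ii tX/4}\sigma^{1/2}e^{\ii tX/4}$. Then $\|g\|^2=\E[\tr\sigma]=1$ and
\[
u=R^{\ii t/4}\,(\cR^{-1/2}\cE^{1/2}g)\,R^{-\ii t/4}.
\]
Conjugation by a fixed unitary matrix is an isometry that commutes with $\hat A$.
Therefore $\|\hat A^{1/2}u\|=\|\hat A^{1/2}\cR^{-1/2}\cE^{1/2}g\|\le1$.
The same holds for $u'$, and integrating over $t$ proves the claim.
\end{proof}

The next lemma is the analogue for walks of Tropp's subadditivity of matrix cumulants~\cite{T12a}, in which the summands are independent and $R_i=\E[e^{X_i}]$.
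The use of (F1) and (F2) in that setting appears in~\cite{T12b}.

\begin{lemma}\label{lem:trace}
Let $(Y_1,\ldots,Y_n)$ be a $\lambda$-walk, and suppose that $R_i$ dominates $X_i$ for each $i$. Then
\[
\E\Big[\tr\exp\Big(\sum_{i=1}^nX_i(Y_i)\Big)\Big]\le\tr\exp\Big(\sum_{i=1}^n\log R_i\Big).
\]
\end{lemma}
\begin{proof}
Let $\Lambda$ be the left-hand side, let $\sigma=\Lambda^{-1}\exp(\sum_iX_i(Y_i))$, and let $\rho=\E[\sigma]$.
Add two stationary samples $Y_0$ and $Y_{n+1}$, independent of each other and of the walk.
Set $X_0=X_{n+1}=0$, which is dominated by $R_0=R_{n+1}=I$.
The extended sequence is Markov, and each pair $(Y_i,Y_{i+1})$ is a $\lambda$-walk.

For $Q\subseteq\{0,\ldots,n+1\}$, define
\[
\sigma_Q=\E[\sigma\mid Y_j,\ j\in Q],\qquad h_Q=-\E[\tr\sigma_Q\log\sigma_Q].
\]
We omit braces in subscripts, and write $[i]=\{0,\ldots,i\}$.
Note that $h_0=h_{n+1}=-\tr\rho\log\rho$, and that $h_Q-h_{Q'}=\E[D(\sigma_{Q'}\|\sigma_Q)]$ for $Q\subseteq Q'$.
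Let $a_i=\E[\tr\sigma_i(X_i(Y_i)-\log R_i)]$, so that $a_0=a_{n+1}=0$.
The definition of $\sigma$ gives
\begin{equation}\label{eq:logLambda}
\log\Lambda=h_{[n+1]}+\sum_{i=1}^na_i+\tr\Big(\rho\sum_{i=1}^n\log R_i\Big).
\end{equation}

Fix $0\le i\le n$.
Given $(Y_i,Y_{i+1})$, the conditional expectation of $\sigma_{[i+1]}$ is $\sigma_{i,i+1}$.
By the Markov property, that of $\sigma_{[i]}$ is $\sigma_i$. So (F1) implies
\begin{equation}\label{eq:chain}
h_{[i]}-h_{[i+1]}\ge h_i-h_{i,i+1}.
\end{equation}
Next, let $L$ be as in Claim~\ref{clm:pair}, with the data $(\sigma_i,X_i,R_i)$ and $(\sigma_{i+1},X_{i+1},R_{i+1})$.
By (F2) and the claim,
\[
\tfrac12(a_i+a_{i+1})-\tfrac12(h_i+h_{i+1})+h_{i,i+1}=\E[\tr\sigma_{i,i+1}(L-\log\sigma_{i,i+1})]\le0 .
\]
Together with Eq.~\eqref{eq:chain}, this shows that
\[
h_{[i]}-h_{[i+1]}\ge\tfrac12(a_i+a_{i+1})+\tfrac12(h_i-h_{i+1}).
\]
Summing over $0\le i\le n$ gives $h_{[n+1]}+\sum_ia_i\le h_0$.
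By Eq.~\eqref{eq:logLambda}, we then have $\log\Lambda\le\tr\rho(\sum_i\log R_i-\log\rho)$.
One more application of (F2) completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:matrix} and~\ref{thm:bernstein}}

It remains to find dominating matrices.
For Theorem~\ref{thm:matrix} we use a Perron--Frobenius criterion.

\begin{claim}\label{clm:super}
Suppose that some $g:V\to\Herm$ satisfies $g\succ0$ and $\hat A\cE g\preceq\cR g$ at every point of $V$. Then $R$ dominates $X$.
\end{claim}
\begin{proof}
The operator $\mathcal T=\cR^{-1}\hat A\cE$ preserves the pointwise semidefinite order, and $\mathcal Tg\preceq g$.
Every $h:V\to\Herm$ satisfies $-sg\preceq h\preceq sg$ for some $s>0$, and then $-sg\preceq\mathcal T^mh\preceq sg$ for all $m$.
So the powers of $\mathcal T$ are bounded, and its spectral radius is at most $1$.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $F:V\to\Herm$ be projection-valued, and suppose that $M=\E[F]$ satisfies $0\prec M\prec I$.
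Then $R=r(M)$ dominates $(\log\alpha)F$.
\end{lemma}
\begin{proof}
Let $0<\mu<1$.
The left-hand side of Eq.~\eqref{eq:r} minus the right-hand side is negative at $r=\lambda\alpha$ if $\alpha>1$, and at $r=\lambda$ if $\alpha<1$.
For $\alpha=1$ we have $r(\mu)=1$.
In all cases, $R\succ\lambda\max\{1,\alpha\}I$.

Let $\beta=\sqrt\alpha$, and define the fixed matrices
\[
P=\lambda\beta(R+\lambda\beta I)^{-1},\qquad N=(P-P^2)^{1/2},\qquad G=I-(1+\beta)P .
\]
They are functions of $M$, but they need not commute with $F$.
With $\bar F=I-F$, define the following functions on $V$:
\begin{align*}
K&=PFP+NFN,\\
\bar K&=P\bar FP+N\bar FN=P-K,\\
L&=(I-P)F(I-P)+NFN=F-PF-FP+K .
\end{align*}
Finally, let
\[
g=G+(\beta-\beta^{-1})K,\qquad u=G+(\alpha-1)L .
\]
We show that $g\succ0$, $\cE g\preceq u$, and $\hat Au=\cR g$.
Since $\hat A$ preserves the pointwise order, the lemma then follows from Claim~\ref{clm:super}.

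First, since $K,\bar K\succeq0$,
\[
g=I-(1+\beta)\bar K-(1+\beta^{-1})K\succeq I-(1+\max\{\beta,\beta^{-1}\})P .
\]
The right-hand side equals $(R-\lambda\max\{\alpha,1\}I)(R+\lambda\beta I)^{-1}$, which is positive definite.

Second, $\cE g=(\beta F+\bar F)g(\beta F+\bar F)$.
Using $(\alpha-1)=\beta(\beta-\beta^{-1})$, the blocks of $u-\cE g$ with respect to $F$ and $\bar F$ are
\begin{align*}
F(u-\alpha g)F&=(\alpha-1)F\big(-G+I-2P+K-\beta K\big)F=(\alpha-1)(\beta-1)F\bar KF,\\
F(u-\beta g)\bar F&=(\alpha-1)F\big(P+(K-P)-K\big)\bar F=0,\\
\bar F(u-g)\bar F&=(\alpha-1)(1-\beta^{-1})\bar FK\bar F .
\end{align*}
The numbers $\alpha-1$, $\beta-1$ and $1-\beta^{-1}$ have the same sign, so $\cE g\preceq u$.

Third, $R=\lambda\beta(I-P)P^{-1}$.
Hence $R^{1/2}P=\sqrt{\lambda\beta}\,N$ and $R^{1/2}N=\sqrt{\lambda\beta}\,(I-P)$, which gives $\cR K=\lambda\beta L$.
Therefore $\cR g-\lambda u=(R-\lambda I)G$.
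Since $M$ commutes with $P$ and $N$, we also have $\E[L]=(I-P)M$. So
\begin{align*}
\cR g-\hat Au&=(R-I)G-(1-\lambda)(\alpha-1)(I-P)M\\
&=\big[(R-I)(R-\lambda\alpha I)-(1-\lambda)(\alpha-1)MR\big](R+\lambda\beta I)^{-1},
\end{align*}
and this vanishes by Eq.~\eqref{eq:r}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
Let $b(\mu)=1+\lambda\alpha+(1-\lambda)(\alpha-1)\mu$.
This affine function is at least $2\sqrt{\lambda\alpha}$ at $\mu=0$ and $\mu=1$.
So for $\mu\in[0,1]$, Eq.~\eqref{eq:r} has positive roots $r\ge r'$, with sum $b(\mu)$ and product $\lambda\alpha$, and they depend continuously on $\mu$.

Replacing $f_i$ by $\varepsilon I+(1-2\varepsilon)f_i$ and letting $\varepsilon\to0$, we may assume that $0\prec M_i\prec I$.
The first inequality of Eq.~\eqref{eq:matrix} now follows from Claim~\ref{clm:round} and Lemmas~\ref{lem:trace} and~\ref{lem:projection}.

For the second, Jensen's formula gives
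\[
\log r(\mu)=\frac1{2\pi}\int_0^{2\pi}\log\big|\sqrt r-\sqrt{r'}e^{\ii t}\big|^2dt
=\frac1{2\pi}\int_0^{2\pi}\log\big(b(\mu)-2\sqrt{\lambda\alpha}\cos t\big)\,dt .
\]
Thus $\log r$ is an average of logarithms of affine functions, and is operator concave on $[0,1]$.
So $\sum_i\log r(M_i)\preceq n\log r(\Phi/n)$, and we apply the monotonicity of $\tr\exp$.

Finally, if $\lambda\alpha<1$ then $r(0)=1$, and differentiating Eq.~\eqref{eq:r} shows that $\log r$ has slope $c(\alpha)$ at $0$.
By concavity, $\log r(\mu)\le c(\alpha)\mu$.
\end{proof}

\begin{lemma}\label{lem:variance}
Let $X:V\to\Herm$ satisfy $\lambda e^X\prec I$.
If $\Psi\succeq0$ and $\Psi\succeq\E[c(e^X)]$, then $R=e^\Psi$ dominates $X$.
\end{lemma}
\begin{proof}
For $0<x<1/\lambda$ and complex numbers $a,b$,
\begin{equation}\label{eq:square}
(x-1)|a+b|^2\le c(x)|a|^2+(\lambda^{-1}-1)|b|^2 ,
\end{equation}
because the difference of the two sides is $|(x-1)a-(\lambda^{-1}-x)b|^2/(\lambda^{-1}-x)$.
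Given $g:V\to\Herm$, write $g=m+h$ with $m=\E[g]$.
By Cauchy--Schwarz, $\langle g,\cE g\rangle\le\E[\tr ge^Xg]$.
Applying Eq.~\eqref{eq:square} entrywise in an eigenbasis of $X(y)$, and using $\|g\|^2=\|m\|^2+\|h\|^2$, we get
\[
\E[\tr ge^Xg]\le\tr m(I+\Psi)m+\lambda^{-1}\|h\|^2 .
\]
In an eigenbasis of $\Psi$, with eigenvalues $\psi_j\ge0$, the operator $\cR$ multiplies the $(j,k)$ entry by $e^{(\psi_j+\psi_k)/2}\ge1+(\psi_j+\psi_k)/2\ge1$.
The right-hand side is therefore at most $\langle m,\cR m\rangle+\lambda^{-1}\langle h,\cR h\rangle$, which is $\langle g,\hat A^{-1}\cR g\rangle$.
This proves Eq.~\eqref{eq:dominate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bernstein}]
We may assume that $v>0$. Let $\kappa=(1+\lambda)/(1-\lambda)$ and $0<\theta<2/\kappa$.
Since $e^\theta-1\le\theta/(1-\theta/2)$,
\[
\frac{1-\lambda e^\theta}{(1-\lambda)(e^\theta-1)}=\frac1{e^\theta-1}-\frac\lambda{1-\lambda}\ge\frac1\theta-\frac\kappa2>0 .
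\]
Hence $\lambda e^\theta<1$ and $c(e^\theta)-\theta\le\psi$, where $\psi=\kappa\theta^2/(2-\kappa\theta)$.

For $s>0$ and $x\le1$ we have the standard inequality $e^{sx}-1-sx\le x^2(e^s-1-s)$.
Take $s=\theta\Gamma$ and average, using $c(y)=(1-\lambda)\E[y^\Gamma-1]$ and $\E[\Gamma]=1/(1-\lambda)$.
This gives $c(e^{\theta x})\le\theta x+\psi x^2$, and so $\E[c(e^{\theta X_i})]\preceq\psi\E[X_i^2]$.
By Lemmas~\ref{lem:variance} and~\ref{lem:trace},
\[
\E\Big[\tr\exp\Big(\theta\sum_iX_i(Y_i)\Big)\Big]\le\tr\exp\Big(\psi\sum_i\E[X_i^2]\Big)\le d\,e^{\psi v}.
\]
The probability in the theorem is thus at most $d\,e^{\psi v-\theta t}$.
Choosing $\theta=2t/(\kappa(2v+t))$ makes the exponent $-t^2/(\kappa(2v+t))$.
\end{proof}

\begin{thebibliography}{GLSS18}

\bibitem[And77]{A77}
C.~L. Anderson. Note on the advantage of first serve.
\emph{J. Combin. Theory Ser. A}, 23:363, 1977.

\bibitem[Ben04]{B04}
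V.~Bentkus. On Hoeffding's inequalities.
\emph{Ann. Probab.}, 32(2):1650--1673, 2004.

\bibitem[FJS21]{FJS21}
J.~Fan, B.~Jiang, and Q.~Sun. Hoeffding's inequality for general Markov chains and its applications to statistical learning.
\emph{J. Mach. Learn. Res.}, 22:1--35, 2021.

\bibitem[GLSS18]{GLSS18}
A.~Garg, Y.~T. Lee, Z.~Song, and N.~Srivastava. A matrix expander Chernoff bound.
In \emph{STOC}, 2018. arXiv:1704.03864.

\bibitem[Gil98]{G98}
D.~Gillman. A Chernoff bound for random walks on expander graphs.
\emph{SIAM J. Comput.}, 27(4):1203--1220, 1998.

\bibitem[Hoe56]{H56}
W.~Hoeffding. On the distribution of the number of successes in independent trials.
\emph{Ann. Math. Statist.}, 27:713--721, 1956.

\bibitem[Kac26]{K26}
O.~Kachaiev. A short operator proof of Hoeffding inequalities for Markov chains.
arXiv:2609.23098, 2026.

\bibitem[LP04]{LP04}
C.~A. Le\'on and F.~Perron. Optimal Hoeffding bounds for discrete reversible Markov chains.
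\emph{Ann. Appl. Probab.}, 14(2):958--970, 2004.

\bibitem[Lin74]{L74}
G.~Lindblad. Expectations and entropy inequalities for finite quantum systems.
\emph{Comm. Math. Phys.}, 39:111--119, 1974.

\bibitem[NSW24]{NSW24}
J.~Neeman, B.~Shi, and R.~Ward. Concentration inequalities for sums of Markov dependent random matrices.
\emph{Inf. Inference}, 2024. arXiv:2303.02150.

\bibitem[Pin98]{P98}
I.~Pinelis. Optimal tail comparison based on comparison of moments.
In \emph{High Dimensional Probability}, Progr. Probab. 43. Birkh\"auser, 1998.

\bibitem[Rao25]{R25}
S.~Rao. Towards a Banach space Chernoff bound for Markov chains via chaining arguments.
arXiv:2508.02955, 2025.

\bibitem[RR17]{RR17}
S.~Rao and O.~Regev. A sharp tail bound for the expander random sampler.
arXiv:1703.10205, 2017.

\bibitem[RV05]{RV05}
E.~Rozenman and S.~Vadhan. Derandomized squaring of graphs.
In \emph{RANDOM}, 2005.

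\bibitem[Son26]{S26}
Song. Preprint, 2026. Cited from the description in~\cite[Section~3]{K26}.

\bibitem[SBT17]{SBT17}
D.~Sutter, M.~Berta, and M.~Tomamichel. Multivariate trace inequalities.
\emph{Comm. Math. Phys.}, 352:37--58, 2017.

\bibitem[Tro12a]{T12a}
J.~A. Tropp. User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.}, 12:389--434, 2012.

\bibitem[Tro12b]{T12b}
J.~A. Tropp. From joint convexity of quantum relative entropy to a concavity theorem of Lieb.
\emph{Proc. Amer. Math. Soc.}, 140:1757--1760, 2012.

\end{thebibliography}

\end{document}
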